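\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Fl}{\mathcal{F}_{\lambda}(\mu)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cut}{cut}

\title{The Kodaira dimension of isoresidual fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
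Isoresidual fibers parametrize meromorphic differentials on the sphere with prescribed orders and residues. We determine their Kodaira dimension for all non-resonant residues when there are at least three zeros and five poles. They are of general type, except for one signature, which gives K3 surfaces. This settles the case of logarithmic differentials in every dimension greater than one. With three or four poles, the fibers are of general type unless some zero or pole has small order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation from flat geometry: Fibers of the residue map}
Let
\[
\mu=(a_1,\ldots,a_n,-b_1,\ldots,-b_p),\qquad a_i,b_j\geq 1,
\]
be a partition of $-2$. The stratum $\calH(\mu)$ consists of differentials on $\PP^1$ with labeled zeros of orders $a_i$ and labeled poles of orders $b_j$, up to isomorphism. For $\lambda\in\CC^p$ with $\sum\lambda_j=0$, the {\em isoresidual fiber} $\Fl\subseteq\calH(\mu)$ is the locus of differentials with residues $\lambda$. It is smooth of pure dimension $n-1$. One calls $\lambda$ {\em non-resonant} if no non-empty proper subset of its entries sums to zero.

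For $n=1$ the fibers are finite sets, counted in \cite{GT,CP}. For $n=2$ they are curves, studied in \cite{CGPT}. Much less is known in higher dimension. Chen, Mullane, Salter and Tahar \cite{CMST} recently proved that the residue map is a stratified fibration, and bounded the Betti numbers of its fibers. In their introduction they raise the problem of locating the fibers with $n=3$ in the Enriques--Kodaira classification.

For $p=2$ the fibers are isomorphic to $\calM_{0,n+2}$. Our main result solves the problem, in every dimension, as soon as $p\geq 5$.

\begin{theorem}\label{thm:main}
Suppose $n\geq 3$ and $p\geq 5$. Let $\lambda$ be non-resonant and let $F$ be a component of $\Fl$.
\begin{enumerate}
\item If $\mu=(1,1,1,-1,-1,-1,-1,-1)$, then $F$ is birational to a K3 surface.
\item For every other $\mu$, the variety $F$ is of general type.
\end{enumerate}
\end{theorem}

The residues need not be general. The bound on $p$ is sharp: for $p=3$ and for $p=4$, infinitely many signatures have fibers that are not of general type (Proposition \ref{prop:sharp}). This can only happen in the presence of a singularity of small order.

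\begin{theorem}\label{thm:few}
Suppose $n\geq 2$ and $p\in\{3,4\}$, and that all $a_i\geq 4$ and all $b_j\geq 5$. If $\lambda$ is non-resonant, every component of $\Fl$ is of general type.
\end{theorem}

We do not classify the remaining signatures with three or four poles, and we do not treat resonant residues.

\subsection{Motivation from algebraic geometry: Hurwitz spaces}
If all poles are simple, then $p=2+\sum a_i\geq n+2$. So Theorem \ref{thm:main} covers all non-resonant fibers of logarithmic differentials of dimension at least two. For integral residues these are spaces of rational functions.

\begin{corollary}
Let $\lambda\in\mathbb{Z}^p$ be non-resonant and $n\geq 3$. Consider rational functions with divisor $\sum\lambda_jq_j$ and exactly $n$ further critical points, of ramification indices $a_i+1$. Label all these points, and work up to scaling and automorphisms of the source. Every component of the resulting moduli space is of general type if $p\geq 6$, and birational to a K3 surface if $p=5$.
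\end{corollary}

\begin{proof}
The map $f\mapsto df/f$ identifies this space with $\mathcal{F}_\lambda(a_1,\ldots,a_n,-1,\ldots,-1)$.
\end{proof}

The choice $\lambda=(1,\ldots,1,-d)$ gives squarefree polynomials of degree $d$ with labeled roots and labeled critical points of prescribed multiplicities.

\subsection{Outline}
Relative periods define a volume form on $F$. In Section \ref{sec:prelim} we divide it by explicit units to obtain a family of pluricanonical forms. The task is to find enough members of this family that extend over a smooth compactification.

We do not describe such a compactification. Instead, in Section \ref{sec:trees} we attach a metric tree with a height function to an arbitrary boundary divisor. Since the residues are fixed, all vertices of non-zero height carry exact differentials. In Section \ref{sec:orders} we bound the orders of our forms in terms of the tree. The main difficulty is that the slopes of the height function grow with $\mu$. They are controlled by the degrees of the primitives of the exact differentials, and this makes the bound uniform in $\mu$. Sections \ref{sec:five} and \ref{sec:few} contain the proofs of the two theorems.

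Several ingredients have earlier sources. Our trees are metric versions of the level graphs of \cite{BCGGMsm}. Expanding periods level by level goes back to \cite{Ben22}, and exact differentials on the levels of a graph appear in the study of vanishing periods in \cite{Ben23}. Boundary divisors of $\overline\calM_{0,N}$ are encoded by weighted graphs in \cite{Fed}, and our units are modeled on Varchenko's period determinant \cite{Var}. We prove the versions that we need. For the Kodaira dimension of entire strata in higher genus, see \cite{CCM}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq 2$, $p\geq 3$, the vector $\lambda$ is non-resonant and $F$ is a component of $\Fl$. We write
\[
I=\{z_1,\ldots,z_n,q_1,\ldots,q_p\},\qquad N=|I|,
\]
for the set of markings, and $m_i$ for the order of the differential at $i\in I$. We put $d_j=b_j-1$ and assume $d_1\leq\ldots\leq d_p$. For $S\subseteq I$ we let $m(S)=\sum_{i\in S}m_i$, and use the same notation for other functions on $I$. In particular $\lambda(S)$ is the sum of the residues at the poles in $S$.

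In a coordinate $z$ in which all marked points $x_i$ are finite,
\begin{equation}\label{eq:omega}
\omega=c\prod_{i\in I}(z-x_i)^{m_i}\,dz.
\end{equation}
The residues determine $c$ from the $x_i$, so the map $F\to\calM_{0,N}$ is injective.

\subsection{Period coordinates}
The periods of $\omega$ over a basis of the homology of the sphere, punctured at the poles and relative to the zeros, are local coordinates on $\calH(\mu)$, see \cite{Boissy,BCGGMk}. Choose a spanning tree on the set of zeros and a path for each of its edges. The corresponding periods $Z_1,\ldots,Z_{n-1}$ are local coordinates on $F$. Different choices change them by constants and by a unimodular matrix. Hence
\[
\Omega=dZ_1\wedge\ldots\wedge dZ_{n-1}
\]
is a nowhere vanishing holomorphic form on $F$, independent of the choices up to sign.

\subsection{Weightings}
A {\em weighting} $w$ assigns a rational number $w_{ij}$ to each two-element subset of $I$. We set
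\[
\deg_iw=\sum_{j\neq i}w_{ij},\qquad
w(S)=\sum_{\{i,j\}\subseteq S}w_{ij},\qquad
\cut_w(S)=\sum_{i\in S,\,j\notin S}w_{ij},
\]
so that
\begin{equation}\label{eq:cut}
2w(S)+\cut_w(S)=\sum_{i\in S}\deg_iw.
\end{equation}
A weighting $u$ is {\em balanced} if all its degrees vanish. In that case $u(S)=u(I\setminus S)=-\frac12\cut_u(S)$.

\begin{lemma}\label{lem:extend}
Let $\Gamma$ be a connected graph with vertex set $I$ that contains a triangle. Any choice of rational weights on the pairs outside $\Gamma$ extends to a balanced weighting.
\end{lemma}

\begin{proof}
Consider the degree map from weightings supported on $\Gamma$ to $\QQ^I$. Its transpose $(y_i)\mapsto(y_i+y_j)_{ij\in\Gamma}$ is injective, so it is surjective.
\end{proof}

\subsection{A family of pluricanonical forms}
\begin{definition}
A pair $(w,t)$, consisting of a weighting and a vector $t\in\QQ^I$ supported on the poles, is {\em admissible} if
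\[
\deg_iw=2-2t_i(m_i+1)\quad\text{for all }i\in I.
\]
\end{definition}

Writing $t_j$ for the value at $q_j$, this says that $w$ has degree $2$ at each zero and degree $2+2t_jd_j$ at $q_j$. For an admissible pair we define
\[
J=c^{\,N-2-t(I)}\prod_{\{i,j\}\subseteq I}(x_i-x_j)^{k_{ij}},\qquad
k_{ij}=(1-t_j)m_i+(1-t_i)m_j+w_{ij}.
\]
A M\"obius transformation $\gamma$ multiplies $x_i-x_j$ by $\gamma'(x_i)^{1/2}\gamma'(x_j)^{1/2}$ and $c$ by $\prod\gamma'(x_i)^{-m_i/2}$. Admissibility and $m(I)=-2$ give $\deg_ik=(N-2-t(I))m_i$. Hence $J^M$ is a well-defined unit on $\calH(\mu)$ for sufficiently divisible $M$. We put
\[
\eta(w,t)=\Omega/J.
\]
This is shorthand for the $M$-canonical form $\Omega^M/J^M$, and orders of vanishing are divided by $M$.

\section{Exact differentials at the boundary}\label{sec:trees}

Fix a smooth projective compactification $\overline F$ of $F$ whose boundary is a divisor. Let $D$ be an irreducible boundary divisor. We work on a small polydisc $B$ around a general point of $D$, on which $D$ is given by a coordinate $s$.

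\subsection{The tree of a boundary divisor}
Choose the coordinate $z$ so that three of the $x_i$ are distinct constants and no marked point tends to $\infty$. The $x_i$ are then holomorphic on $B$, and $c$ and all $x_i-x_j$ are powers of $s$ times units.

A {\em cluster} is a set $S\subseteq I$ with $|S|\geq 2$ of the form $\{j:\ord_D(x_i-x_j)\geq r\}$. Its {\em depth} is $r_S=\min_{i,j\in S}\ord_D(x_i-x_j)$. The clusters are the vertices of a tree $T$ with root $I$. Each cluster $S\neq I$ is joined to the smallest larger cluster by an edge $e$. The {\em length} $\ell_e\geq 1$ of this edge is the difference of the two depths. The leg $i$ is attached to the smallest cluster $v_i$ containing $i$. Thus $T$ is the dual tree of the limiting stable curve, and each vertex has at least three half-edges, counting legs. We let $L=\sum_e\ell_e$.

At the vertex $v$ given by a cluster $S$ we use a coordinate $\zeta=(z-x_i)/s^{r_S}$ with $i\in S$. By \eqref{eq:omega} there is a unique integer $\varphi(v)$, the {\em height} of $v$, such that $s^{\varphi(v)}\omega$ extends across $s=0$ with a non-zero limit $\omega_v$ on the $\zeta$-sphere.

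Suppose that a half-edge at $v$ leads to the set of markings $S'$. Then $\omega_v$ has order $m(S')$ at the corresponding point. If this half-edge belongs to an edge $e$ ending at $v'$, then
\begin{equation}\label{eq:slope}
\varphi(v')=\varphi(v)-\ell_e\,(m(S')+1).
\end{equation}
We call the half-edge {\em ascending}, {\em horizontal} or {\em descending} according to whether $m(S')+1$ is negative, zero or positive. Its {\em slope} is $\sigma=|m(S')+1|$. We write $\up(v)$ and $\dn(v)$ for the numbers of ascending and descending half-edges, and $\val(v)$ for the total number. The orders of $\omega_v$ add up to $-2$, so $\dn(v)\geq 1$.

The {\em core} of $T$ is the subtree spanned by the vertices that carry poles. Its edges are those with poles on both sides. A vertex outside the core has exactly one ascending half-edge, and its other half-edges are descending.

\begin{lemma}\label{lem:tree}
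The tree $T$ has the following properties.
\begin{enumerate}
\item The height is non-negative on the core.
\item If $\varphi(v)\neq 0$, then $\omega_v$ is exact. In particular, $v$ has no horizontal half-edge and $\up(v)\geq 1$.
\item Both sides of a core edge contain a zero.
\item If $L=0$, the unique vertex has height at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residue of $\omega_v$ at the half-edge leading to $S'$ is the limit of $s^{\varphi(v)}\lambda(S')$. A core vertex has a half-edge for which $S'$ contains some but not all poles. Then $\lambda(S')\neq 0$, which proves (1). If $\varphi(v)\neq 0$, all these finite limits are zero, which proves (2).

Suppose one side of a core edge contains only poles. Let $v$ be a vertex on that side farthest from the edge. It carries one edge and at least two poles, and the edge is descending of slope $\sum b_j-1$, the sum running over these poles. A primitive of $\omega_v$ would have degree $\sum(b_j-1)$, and local degree $\sum b_j-1$ at the node. This is impossible, so $\varphi(v)=0$. The neighbor of $v$ is then a core vertex of negative height, contradicting (1).

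Finally, if $L=0$ and $\varphi=0$, the family of differentials converges in $\calH(\mu)$ as $s\to 0$. This is impossible, because $F$ is closed in $\calH(\mu)$ and $D$ lies in the boundary.
\end{proof}

\subsection{Periods near the boundary}
\begin{proposition}\label{prop:Omega}
The form $\Omega$ is meromorphic along $D$, and
\[
\ord_D\Omega+1\geq-\sum_v(\dn(v)-1)\varphi(v).
\]
\end{proposition}

\begin{proof}
Take two zeros, and let $h$ be the largest height on the geodesic of $T$ between them. Let $Z$ be the period along a path that follows this geodesic. We claim that $s^h\,dZ$ is a logarithmic form along $D$.

The part of the path on the sphere of a vertex $v$, away from the nodes, contributes $s^{-\varphi(v)}$ times a holomorphic function on $B$. Next consider an edge $e$ from $v$ to a smaller cluster $v'=S'$, with coordinates $\zeta$ and $\zeta'=\zeta/s^{\ell_e}$. On the annulus between the two spheres, the Laurent expansion gives
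\[
\omega=s^{-\varphi(v)}d f_+(\zeta)+\lambda(S')\frac{d\zeta}{\zeta}+s^{-\varphi(v')}d f_-(1/\zeta').
\]
Here $d$ is taken along the fibers. By Cauchy's formula, $f_\pm$ are holomorphic on the product of $B$ and a disc. Integrating from a fixed value of $\zeta$ to a fixed value of $\zeta'$ and adding all contributions, we obtain
\[
Z=s^{-h}f+C_1\log s+C_2,
\]
with $f$ holomorphic and $C_1,C_2$ constant. If $C_1\neq 0$, the geodesic contains a core edge, and so $h\geq 0$. This proves the claim.

Now choose one preferred descending half-edge at each vertex. Following these from $v$ leads to a zero $z(v)$. Regard the zeros as leaves of $T$, and contract the preferred edges and legs. The result is a spanning tree on the set of zeros, with two kinds of edges. Each non-preferred descending half-edge at $v$ gives a pair of zeros with $h=\varphi(v)$. Each horizontal edge $vv'$ gives the pair $z(v),z(v')$, for which $h=0$ by Lemma \ref{lem:tree}(2). We compute $\Omega$ using this spanning tree. A wedge product of logarithmic forms has at most a simple pole, and the proposition follows.
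\end{proof}

In particular, the forms $\eta(w,t)$ are algebraic.

\section{The orders of the pluricanonical forms}\label{sec:orders}

\subsection{The basic estimate}
For an edge $e$ we write $\cut_w(e)$ for the cut of either of its sides.

\begin{proposition}\label{prop:order}
For every admissible pair we have $\ord_D\eta(w,t)+1\geq\Psi_D(w,t)$, where
\[
\Psi_D(w,t)=\sum_e\ell_e\left(\tfrac12\cut_w(e)-1\right)
+\sum_{\varphi(v)>0}(\up(v)-1)\varphi(v)-\sum_{i\in I}t_i\varphi(v_i).
\]
\end{proposition}

\begin{proof}
Let $S_e$ be the side of $e$ away from the root, and let $\varphi_0$ be the height of the root. We have $\ord_Dc=-\varphi_0$, and $\ord_D(x_i-x_j)$ is the sum of the $\ell_e$ with $i,j\in S_e$. Therefore
\[
-\ord_DJ=(N-2-t(I))\varphi_0-\sum_e\ell_e\,k(S_e).
\]
Using \eqref{eq:cut} and admissibility,
\[
\begin{split}
k(S)&=(|S|-1-t(S))\,m(S)+\sum_{i\in S}t_im_i+w(S)\\
&=(|S|-1-t(S))(m(S)+1)+1-\tfrac12\cut_w(S).
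\end{split}
\]
The numbers $\val(v)-2$ add up to $N-2$ over all vertices, and to $|S_e|-1$ over the vertices beyond $e$. Together with \eqref{eq:slope}, this gives
\[
-\ord_DJ=\sum_v(\val(v)-2)\varphi(v)-\sum_it_i\varphi(v_i)+\sum_e\ell_e\left(\tfrac12\cut_w(e)-1\right).
\]
We add the inequality of Proposition \ref{prop:Omega}. If $\varphi(v)\neq 0$, then $\val(v)-\dn(v)-1=\up(v)-1$. This number vanishes when $\varphi(v)<0$, since $v$ then lies outside the core.
\end{proof}

We call $D$ {\em tight} for $(w,t)$ if $\Psi_D(w,t)=1$ and $L>0$.

\begin{corollary}\label{cor:criterion}
Suppose $\Psi_D(w,t)\geq 1$ for all $D$. Then $F$ has non-negative Kodaira dimension.

Suppose in addition that the tree of each tight divisor has only one edge, and that there is a balanced weighting $u$ with $u(S)<0$ for a side $S$ of each of these edges. Then $F$ is of general type.
\end{corollary}

\begin{proof}
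The first assumption says that a power of $\eta(w,t)$ is regular on $\overline F$. For balanced $u$, the pair $(w+\varepsilon u,t)$ is admissible and
\[
\Psi_D(w+\varepsilon u,t)=\Psi_D(w,t)-\varepsilon\sum_e\ell_e\,u(S_e).
\]
There are finitely many $D$. Hence, for small rational $\varepsilon>0$, this number exceeds $1$ whenever $L>0$. It is unchanged when $L=0$. So the form remains regular under every further small balanced perturbation.

Each cross-ratio of marked points has the form $\pm\prod(x_i-x_j)^{u'_{ij}}$ with $u'$ balanced. A positive power of it is therefore a quotient of two regular pluricanonical forms of the same degree. Since $F\to\calM_{0,N}$ is injective, these quotients generate a field of transcendence degree $\dim F$.
\end{proof}

\subsection{The contribution of the exact differentials}
We will use weightings $w=w^0+w'$ of the following kind:
\begin{itemize}
\item $w^0$ has degree $2$ at every marking;
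\item $w'$ is non-negative and supported on pairs of poles, and has degree $2t_jd_j$ at $q_j$, where $0\leq t_j\leq\frac12$.
\end{itemize}
For an edge $e$ with a side $S$, put $c_e=|S|-1-w^0(S)$. By \eqref{eq:cut},
\begin{equation}\label{eq:split}
\Psi_D=\sum_e\ell_ec_e+G,\qquad
G=\tfrac12\sum_e\ell_e\cut_{w'}(e)+\sum_{\varphi(v)>0}(\up(v)-1)\varphi(v)-\sum_it_i\varphi(v_i).
\end{equation}

Extend $\varphi$ linearly over the edges of $T$, leaving out the legs. For non-integral $h>0$, let $U$ be a connected component of $\{\varphi>h\}$. We write $P_U$ for the set of poles attached to vertices of $U$, and $\partial U$ for the set of core edges leaving $U$. Define
\[
g(U)=|P_U|-1-t(P_U)+\sum_{e\in\partial U}\frac{\cut_{w'}(e)}{2\sigma_e}.
\]

\begin{lemma}\label{lem:G}
Every $P_U$ is non-empty, and
\begin{equation}\label{eq:G}
G=\tfrac12\sum_{e\ \mathrm{horizontal}}\ell_e\cut_{w'}(e)+\int_0^\infty\sum_Ug(U)\,dh.
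\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item If $|P_U|\geq 2$, then $g(U)\geq\frac12|P_U|-1+\sum_{e\in\partial U}\cut_{w'}(e)/(2\sigma_e)$.
\item If $P_U=\{q_j\}$, then $g(U)\geq\sum_{e\in\partial U}\cut^j_{w'}(e)/(2\sigma_e)$, where $\cut^j$ omits the pairs containing $q_j$.
\item If $P_U=\{q_j\}$ and $\partial U=\{e\}$, then $g(U)=t_jA/\sigma_e$, where $A>0$ is the total order of the zeros on the same side of $e$ as $q_j$.
\end{enumerate}
In particular $G\geq 0$.
\end{lemma}

\begin{proof}
No vertex of $U$ has a horizontal half-edge. The ascending half-edges at these vertices correspond to the poles in $P_U$ and the edges contained in $U$. As $U$ is a tree,
\[
\sum_{v\in U}(\up(v)-1)=|P_U|-1.
\]
Thus $P_U$ is non-empty. A non-horizontal core edge $e$ belongs to some $\partial U$ for an interval of positive heights of length $\sigma_e\ell_e$, and $\cut_{w'}$ vanishes outside the core. Integrating over $h$ proves \eqref{eq:G}. Part (1) follows from $t_j\leq\frac12$.

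Suppose $P_U=\{q_j\}$. Then $\up(v)=1$ for all $v\in U$. Hence a primitive of $\omega_v$ is a polynomial, whose degree is the slope of the ascending half-edge. The descending slopes are local degrees of this polynomial, so they do not exceed its degree. Descending from the leg $q_j$, we find $\sigma_e\leq d_j$ for all $e\in\partial U$.

Every other pole is separated from $q_j$ by an edge of $\partial U$. The pairs containing $q_j$ therefore contribute at least $2t_jd_j/(2d_j)=t_j$ to the sum in $g(U)$. This proves (2). In case (3) we have $\cut_{w'}(e)=2t_jd_j$ and $\sigma_e=d_j-A$, and $A>0$ by Lemma \ref{lem:tree}(3).
\end{proof}

\section{Fibers with at least five poles}\label{sec:five}

In this section $n\geq 3$ and $p\geq 5$.

\subsection{The choice of weights}
Put $r=p-1$. We call $q_1,\ldots,q_r$ {\em heavy}, and the other $n+1$ markings {\em light}. Define
\[
w^0_{ij}=\begin{cases}
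0&\text{if $i$ and $j$ are light},\\
2/r&\text{if exactly one of them is heavy},\\
2(r-n-1)/(r(r-1))&\text{if both are heavy}.
\end{cases}
\]
For $1\leq l\leq d_{p-1}$, the set $P_l=\{q_j:d_j\geq l\}$ has at least two elements. Give each pair in $P_l$ the weight $1/(|P_l|-1)$, and let $w'$ be the sum of these weightings over $l$. It has degree $\min(d_j,d_{p-1})$ at $q_j$. Accordingly we set
\begin{equation}\label{eq:t}
t_j=\frac{\min(d_j,d_{p-1})}{2d_j}\ \text{ if }d_j>0,\qquad t_j=0\ \text{ if }d_j=0.
\end{equation}

An edge is {\em special} if one of its sides consists of one zero and one heavy pole.

\begin{lemma}\label{lem:edges}
A special edge has $c_e=1-2/r\geq\frac12$. Every other edge has $c_e\geq 1$, with equality only in the following cases:
\begin{enumerate}
\item[(a)] one side consists of two light markings;
\item[(b)] $p=5$, and one side consists of one heavy and two light markings;
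\item[(c)] $p=5$, $n=3$, and each side contains two heavy markings.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the two sides contain $\alpha\leq\alpha'$ heavy and $\beta,\beta'$ light markings, respectively. A direct computation gives
\[
c_e=\frac{(\alpha-1)(\alpha'-1)}{r-1}+\frac{\beta\alpha'(\alpha'-1)+\beta'\alpha(\alpha-1)}{r(r-1)}.
\]
If $\alpha=0$, then $\beta\geq 2$ and $c_e=\beta-1$. Otherwise $e$ is a core edge, so both sides contain a zero. If $\alpha=1$, then $c_e=\beta(1-2/r)$, and $\beta=1$ means that $e$ is special.

If $\alpha\geq 2$, the first numerator is at least $r-3$. The second is at least
\[
\alpha'(\alpha'-1)+n\alpha(\alpha-1)\geq 2r+\alpha'(\alpha'-3)+\alpha(3\alpha-5)\geq 2r.
\]
Hence $c_e\geq 1$, and equality forces $n=3$ and $\alpha=\alpha'=2$.
\end{proof}

\begin{proposition}\label{prop:effective}
For the above weights, $\Psi_D\geq 1$ for all $D$. If $D$ is tight, then $L=1$ and one of the following holds:
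\begin{itemize}
\item $G=0$, and the edge is of type {\rm (a)}, {\rm (b)} or {\rm (c)};
\item $p=5$, and the edge is special and cuts off a pole that is not simple.
\end{itemize}
\end{proposition}

\begin{proof}
If $L=0$, Lemmas \ref{lem:tree}(4) and \ref{lem:G}(1) give $\Psi_D\geq p/2-1>1$. If $L\geq 3$, then $\Psi_D\geq\frac32$. If some edge is not special, the assertion follows from Lemma \ref{lem:edges} and $G\geq 0$.

It remains to treat trees with one or two edges, all special. Such a tree has a central vertex carrying at least $p-2$ poles. Suppose first that some edge cuts off $\{z_i,q_j\}$ with $a_i\leq d_j$. Then $t_j=\frac12$, and the edge is horizontal or ascends away from the central vertex. By \eqref{eq:G} in the first case and Lemma \ref{lem:G}(3) in the second, $G\geq a_i/2$. Thus
\[
\Psi_D\geq L(1-2/r)+\tfrac12\geq 1,
\]
with equality only if $L=1$ and $p=5$.

Otherwise all edges descend from the central vertex. For an interval of heights of length at least $1$, this is the only vertex of $U$. By Lemma \ref{lem:G}(1), we get $G\geq 1$ if there is one edge and $G\geq\frac12$ if there are two. In both cases $\Psi_D>1$.
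\end{proof}

\subsection{General type}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
It suffices to find a balanced weighting $u$ as in Corollary \ref{cor:criterion}.

\smallskip
{\em The case $p\geq 6$.} All tight divisors are of type (a). We put $u=-1$ on pairs of light markings and extend by Lemma \ref{lem:extend}.

\smallskip
{\em The case $p=5$ and $d_4>0$.} Now $t_j>0$ for every pole that is not simple, and $w'$ is positive on $\{q_4,q_5\}$. Suppose the tree has one edge and that it separates $q_4$ from $q_5$. Then $G>0$, by \eqref{eq:G} if the edge is horizontal and by Lemma \ref{lem:G}(1) or (3) if it is not.

Hence the edge of a tight divisor has a side that is contained in $W=I\setminus\{q_4,q_5\}$ or is of the form $\{z_i,q_4\}$. We put $u=-1$ on the pairs in $W$ and on the pairs $\{z_i,q_4\}$. The remaining pairs include all pairs containing $q_5$, as well as $\{q_1,q_4\}$. So Lemma \ref{lem:extend} applies.

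\smallskip
{\em The case $p=5$ and $d_4=0<d_5$.} All heavy poles are simple, and $\sum a_i=b_5+2\geq 4$. We may assume that $a_n$ is the largest order of a zero.

Consider a tight divisor of type (b) or (c). Both vertices carry a simple pole, so both have height zero. Each side $S$ thus satisfies $m(S)=-1$. In type (b), this forces the side with one heavy marking to be $\{q_j,q_5,z_i\}$ with $a_i=b_5$. The orders of the zeros are then $(1,1,b_5)$. In type (c), the side without $q_5$ is $\{q_j,q_k,z_i\}$ with $a_i=1$.

For $n\geq 4$ only type (a) occurs, and we proceed as in the first case. For $n=3$ we have $a_3\geq 2$. Put $u=-5$ on $\{z_3,q_5\}$ and $u=-1$ on the other light pairs. For heavy $q_j$ and $q_k$, put
\[
u_{z_1q_j}=u_{z_2q_j}=\tfrac34,\qquad u_{z_3q_j}=u_{q_5q_j}=\tfrac74,\qquad u_{q_jq_k}=-\tfrac53.
\]
This weighting is balanced, and
\[
u(\{q_j,q_5,z_3\})=-\tfrac32,\qquad u(\{q_j,q_k,z_i\})=-\tfrac16\quad(i=1,2).
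\]

\smallskip
If $p=5$ and $d_5=0$, then $\sum a_i=3$, so $\mu$ is the signature of part (1).
\end{proof}

\subsection{The K3 surfaces}
\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\pi:\mathcal{C}\to\Sigma=\overline\calM_{0,5}$ be the universal curve, marked by the poles. Its logarithmic dualizing sheaf has a unique section with residues $\lambda$. By non-resonance, this section has non-zero residue at every node and marked point. Its zero divisor $\calZ$ therefore avoids these points, and is finite and flat of degree $3$ over $\Sigma$. It is generically \'etale, since isoresidual fibers with fewer than three zeros have dimension at most one. The discriminant of $\calZ\to\Sigma$ has class
\[
\Delta=\pi_*\big(\calZ\cdot(\calZ+K_\pi)\big)=2\kappa_1=2(K_\Sigma+\delta)=-2K_\Sigma.
\]
Here $\delta=-2K_\Sigma$ is the sum of the ten boundary lines of the quintic del Pezzo surface $\Sigma$.

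Let $\rho:Y\to\Sigma$ be the finite flat cover of degree $6$ that orders the three zeros. Locally it is a base change of $\CC^3\to\CC^3/S_3$. It is thus reduced and Gorenstein, and contains $\Fl$ as a dense open subset. Its relative dualizing sheaf, described by the Vandermonde determinant, is the pullback of $\det(\pi_*\calO_{\calZ})^{-1}$. This line bundle is a square root of $\calO(\Delta)$. Since $\operatorname{Pic}\Sigma$ is torsion free, the dualizing sheaf of $Y$ is trivial.

Let $X$ be the minimal resolution of the normalization of the component containing $F$. By adjunction for the normalization and for the minimal resolution, $-K_X$ is linearly equivalent to an effective divisor. On the other hand, $X$ has non-negative Kodaira dimension by Proposition \ref{prop:effective} and Corollary \ref{cor:criterion}. Hence $K_X$ is trivial, and $X$ is a K3 surface or an abelian surface.

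Over a boundary line $R\subset\Sigma$, exactly one zero lies on the component with two marked poles. So each component of $\rho^{-1}(R)$ is either birational to $R$, or a double cover branched in at most $\Delta\cdot R=2$ points. Thus $X$ contains a rational curve and is not abelian.
\end{proof}

\section{Few poles and a crosscheck}\label{sec:few}

\subsection{Singularities of large order}
\begin{proof}[Proof of Theorem \ref{thm:few}]
Let $w^0$ be $1$ on the pairs containing exactly one of $q_1,q_2$. Let it be $4-N$ on $\{q_1,q_2\}$ and zero elsewhere. Then $c_e=0$ if $e$ separates $q_1$ from $q_2$. Otherwise $c_e=|S|-1\geq 1$, where $S$ is the side containing neither.

For $w'$ and $t$ we take $\frac23$ times the values defined in Section \ref{sec:five}. Then $t_j=\frac13$ for $j<p$, and $0<t_p\leq\frac13$. As $d_1\geq 4$, every pair of poles has $w'$-weight at least $8/(3(p-1))$. In particular, $\frac12\cut_{w'}(e)\geq\frac43$ for every core edge.

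We distribute the lower bounds of Lemma \ref{lem:G} over the core edges, noting that $dh/\sigma_e$ is the length element on $e$. The contribution to $\Psi_D$ per unit length is as follows.
\begin{itemize}
\item If $e$ is horizontal, or $e\in\partial U$ with $|P_U|\geq 2$, it is at least $\frac43$.
\item Suppose $P_U=\{q_j\}$ and $|\partial U|\geq 2$. Each $e\in\partial U$ separates at least $p-2$ pairs of poles not containing $q_j$. The contribution is thus at least $\frac{4(p-2)}{3(p-1)}\geq\frac23$.
\item Suppose $P_U=\{q_j\}$ and $\partial U=\{e\}$. The contribution is $c_e+t_jA$. It is at least $\frac43$ if $j<p$, because $A\geq 4$. It exceeds $1$ if $j=p$, because then $c_e\geq 1$.
\end{itemize}
The second situation requires two core edges. Hence $\Psi_D>1$ whenever the core has an edge.

Suppose the core is a single vertex. If $L=0$, then $\Psi_D\geq p-1-p/3\geq 1$. If $L>0$, then $\Psi_D\geq\sum\ell_ec_e\geq 1$, with equality only for a single edge cutting off two zeros. We put $u=-1$ on pairs of zeros, extend by Lemma \ref{lem:extend} and apply Corollary \ref{cor:criterion}.
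\end{proof}

\subsection{Fibers that are not of general type}
The next examples show that Theorem \ref{thm:few} needs a condition on the zeros as well as one on the poles.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item If $p=3$ and there is a simple zero or there are two simple poles, then $F$ is uniruled.
\item If $p=4$ and there are three simple zeros, then $F$ is covered by curves of genus at most one. The same holds if $p=4$ and there are three simple poles and three zeros of the same order.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix the poles. The condition that the residues be proportional to $\lambda$ consists of $p-2$ linear equations on the numerator of $\omega$.

Let $p=3$. The single equation has degree at most one in the position of a simple zero, so $F$ is uniruled if such a zero exists. If there are two simple poles, place them at $0$ and $\infty$. The equation then prescribes the value of $\prod_ix_{z_i}^{a_i}$, so $F$ is open in a translate of a subtorus.

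Let $p=4$. Take a point of $F$, and fix all zeros except the three given ones. These are the roots of a cubic $Q$. If they are simple, the two linear equations leave a pencil of cubics containing $Q$. If instead $q_1,q_2,q_3$ are simple, place $q_4$ at $\infty$. The pencil $Q+y\prod_{j\leq 3}(z-x_{q_j})$ then preserves all residues. In either case, ordering the roots along the pencil gives a curve in $F$ through the chosen point. It is a Galois closure of a rational function of degree at most $3$, and so has genus at most one.
\end{proof}

\subsection{An elliptic fiber}
We test Proposition \ref{prop:order} on $\mu=(2,2,-2,-2,-2)$. Take $t_j=\frac13$, give the pair of zeros weight $0$, and give all other pairs weight $\frac23$.

Let $h$ be the height of the median of the three poles. By Lemma \ref{lem:tree}(3), each edge cuts off either the two zeros, or one zero and one pole. Edges of the second kind descend from the median with slope $1$. Evaluating $\Psi_D$ gives $h+\ell$, where $\ell$ is the length of the edge cutting off the two zeros, or $0$ if there is none. Thus $\Psi_D\geq 1$, and the fiber has positive genus. This agrees with \cite{CMST}, where the general fiber is shown to be an elliptic curve.

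\end{document}
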